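\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\po}{\partial\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
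\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Well-posedness for all L\'evy measures]{Nonlocal degenerate parabolic hyperbolic equations on bounded domains: well-posedness for all L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the exterior Dirichlet problem for
$$\partial_tu+\operatorname{div}\big(f(u)\big)=\L[b(u)]$$
on a bounded domain, where $b$ is nondecreasing and $\L$ is a pure-jump L\'evy operator. Endal, Jakobsen, and M\ae hlen constructed entropy solutions when the L\'evy measure is symmetric and is either finite or has a multiplier tending to infinity. They expected this alternative to be unnecessary. We prove existence for every L\'evy measure, symmetric or not, on Lipschitz domains, for continuous $b$ and bounded measurable data. If the exterior datum is continuous at the boundary, the solution is unique and depends continuously on $\L$. We also show that an $L^1$-contraction involving the exterior data holds for all $f$ and $b$ exactly when the small jumps have a finite first moment. Otherwise $L^p$-continuity with respect to smooth exterior data can fail, and so can uniqueness for measurable data. The proofs use no energy estimate. They rest on a rearrangement inequality for Young measures and on boundary layers built from killed random walks.
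\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about existence and uniqueness of entropy solutions of the problem
\begin{equation}\label{E}
\begin{cases}
\partial_tu+\operatorname{div}\big(f(u)\big)=\L[b(u)]\qquad&\text{in}\quad Q\coloneqq(0,T)\times\Omega,\\
u=u^c&\text{in}\quad Q^c\coloneqq(0,T)\times\Omega^c,\\
u(0,\cdot)=u_0&\text{on}\quad\Omega,
\end{cases}
\end{equation}
posed on a bounded open set $\Omega\subset\R^d$. The flux $f$ is Lipschitz, and $b$ is continuous, nondecreasing, and possibly constant on intervals. The operator $\L$ generates a L\'evy process without Gaussian part:
\begin{equation}\label{levy}
\L[\phi](x)\coloneqq\gamma\cdot\nabla\phi(x)+\int_{\R^d}\big(\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\chi_{|z|<1}\big)\dd\mu(z),
\end{equation}
where $\gamma\in\R^d$ and $\mu$ is a L\'evy measure. When $\gamma=0$ and $\mu$ is symmetric, \eqref{levy} is a principal value integral, the main example being $-(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2)$.

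For $b=0$, entropy solutions go back to Kru\v{z}kov \cite{Kru}, and boundary conditions were treated in \cite{BLN,Ott,Vov}. For $\L=\Delta$, Carrillo \cite{Car} solved the problem with zero boundary data, and other data were treated in \cite{MPT,MV,Amm}. The nonlocal theory in the whole space is due to Alibaud \cite{Ali} and Cifani and Jakobsen \cite{CJ}.

The closest earlier works are the two papers on \eqref{E} itself. Both assume that $\L$ is symmetric, that $\po$ and $u^c$ are $C^2$, and that $b'\in BV_{\rm loc}$. Alibaud, Endal, Jakobsen, and M\ae hlen \cite{AEJM} introduced the solution concept and proved uniqueness. Endal, Jakobsen, and M\ae hlen \cite[Theorem 2.8]{EJM} proved existence provided that
\begin{equation}\label{old}
\text{either}\quad\mu(\R^d)<\infty,\qquad\text{or}\quad\int_{\R^d}\big(1-\cos(\xi\cdot z)\big)\dd\mu(z)\to\infty\quad\text{as }|\xi|\to\infty.
\end{equation}
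The second condition makes the energy space compactly embedded in $L^2(\Omega)$, and this gives strong compactness of $b(u_n)$ for approximate solutions $u_n$. Measures such as $\sum_{k\ge1}(\delta_{2^{-k}}+\delta_{-2^{-k}})$ satisfy neither condition. Existence for such measures is expected, but left open, in \cite[Remark 2.9]{EJM}. The same paper points out that no $L^1$-contraction involving the exterior data is available.

We settle both matters. Theorem \ref{thm:ex} gives existence for \emph{every} operator \eqref{levy}, on Lipschitz domains, with $b$ continuous and the data bounded and measurable. Theorem \ref{thm:uni} gives comparison and uniqueness in the same generality, as soon as $u^c$ is continuous at the boundary. Theorem \ref{thm:data} shows that the missing contraction is true if $\int_{|z|<1}|z|\dd\mu<\infty$ and false otherwise. It also shows that the continuity assumption in the uniqueness theorem cannot be dropped. For the fractional Laplacian the threshold is $\alpha=1$. Operators with a local second order part are not treated.

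\medskip
\noindent\textit{The argument in four steps:}
\begin{enumerate}[(i)]
\item \textit{Weak limits.} The entropy inequalities contain products $\sgn^+(u_n(x)-k)\,b(u_n(x+z))$, whose limits are not determined by the Young measure of $(u_n)$; see \cite[Remark 3.8]{EJM}. But only an upper bound is needed, and both factors are nondecreasing functions of the unknown. If the Young measure is represented by its \emph{nondecreasing} quantile function, the Hardy--Littlewood rearrangement inequality \cite{HLP} gives the right bound. No compactness of $b(u_n)$ is required.
\item \textit{Kato inequalities up to the boundary.} The limits in (i) are entropy-process solutions in a weaker sense than in \cite{EJM}, so they need a new comparison theorem. Near a boundary point we split the range of the solutions into a part above the datum, a part below it, and a thin strip. The first two parts are treated by Carrillo's one-sided doubling of variables \cite{Car}. The idea of freezing a continuous datum in this way comes from \cite{ACW,Amm}.
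\item \textit{Boundary layers.} The strip is controlled by cut-off functions that are superharmonic away from the boundary. For $\L=\Delta$ this device is used in \cite{MPT,MV}, and \cite{AEJM} explains why it is hard to carry over to general $\L$. We use survival probabilities of random walks. They are bounded in $BV$ whatever $\mu$ is, because the exterior cone condition is preserved by arbitrary erosions of $\Omega$.
\item \textit{Existence.} Approximate solutions come from an ordinary differential equation in $L^1(\Omega)$, based on Brenier's transport-collapse operator \cite{Bre}. They converge strongly by (i)--(iii). Measurable exterior data are then reached by monotone limits.
\end{enumerate}

\subsubsection*{Outline of paper}
Section \ref{sec:main} contains the assumptions, the definition of solution, and the main results. Step (i) is carried out in Section \ref{sec:weak}, steps (ii) and (iii) in Section \ref{sec:comp}, and step (iv) in Section \ref{sec:ex}. Section \ref{sec:data} deals with the dependence on exterior data. The boundary layers are constructed in Appendix \ref{app}. No result of \cite{AEJM,EJM} is used in the proofs.

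\section{Assumptions, concept of solution, and main results}\label{sec:main}

\subsubsection*{Notation}
We write $\vee$ and $\wedge$ for maximum and minimum, $s^\pm=(\pm s)\vee0$, and $\sgn^\pm(s)=\pm\chi_{\pm s>0}$. The open ball of radius $r$ about $0$ is $B_r$. We put $M=(0,T)\times\R^d$ and $\Gamma=(0,T)\times\po$, so that $\Gamma\subset Q^c$. Points of $M$ are written $X=(t,x)$, and differentials are often omitted. The surface measure on $\po$ is $\sigma$, and $\mm$ is the sum of $\dd x\dd t$ on $Q^c$ and $\dd\sigma\dd t$ on $\Gamma$.

For $r>0$ let $\gamma_r\coloneqq\gamma+\int z(\chi_{|z|<r}-\chi_{|z|<1})\dd\mu(z)$. Then $\L=\L^{<r}+\L^{\ge r}$, where
\begin{align*}
\L^{<r}[\phi](x)&\coloneqq\gamma_r\cdot\nabla\phi(x)+\int_{|z|<r}\big(\phi(x+z)-\phi(x)-z\cdot\nabla\phi(x)\big)\dd\mu(z),\\
\L^{\ge r}[\phi](x)&\coloneqq\int_{|z|\ge r}\big(\phi(x+z)-\phi(x)\big)\dd\mu(z).
\end{align*}
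A subscript $*$ denotes the formal adjoint, obtained by changing the signs of $z$ and of the drift. We write $\L_n\to\L$ if
\begin{equation}\label{conv}
\lim_{r\to0}\limsup_{n\to\infty}\int_{|z|<r}|z|^2\dd\mu_n=0,\qquad \gamma_{n,r}\to\gamma_r,\qquad\int_{|z|\ge r}\psi\dd\mu_n\to\int_{|z|\ge r}\psi\dd\mu,
\end{equation}
for all $\psi\in C_b(\R^d)$ and all $r>0$ with $\mu(\{|z|=r\})=0$. This is equivalent to pointwise convergence of the symbols \cite[Theorem 8.7]{Sat}, but we only use \eqref{conv}.

For $h\in(0,1]$ we define bounded approximations of $\L$ by
\begin{equation}\label{Lh}
\L_h[\phi](x)\coloneqq\int\big(\phi(x+z)-\phi(x)\big)\dd\mu_h(z),\qquad\mu_h\coloneqq\mu|_{\{|z|\ge h\}}+\ell_h^{-1}\delta_{\ell_h\gamma_h},\qquad\ell_h\coloneqq\frac h{1+|\gamma_h|^2}.
\end{equation}
The Dirac mass is omitted if $\gamma_h=0$. Then $\L_h\to\L$ as $h\to0$. By Taylor's formula,
\begin{equation}\label{Lherr}
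\|(\L_{h*}-\L_*)[\phi]\|_{L^p}\le\Big(h+\int_{|z|<h}|z|^2\dd\mu\Big)\|D^2\phi\|_{L^p},\qquad p\in[1,\infty].
\end{equation}

\subsubsection*{Assumptions}
The following hypotheses are in force throughout:
\begin{align}
&\Omega\subset\R^d\text{ is open and bounded, with Lipschitz boundary.}\tag{A$_\Omega$}\label{AO}\\
&f\colon\R\to\R^d\text{ is Lipschitz with constant }L_f.\tag{A$_f$}\\
&b\colon\R\to\R\text{ is continuous and nondecreasing.}\tag{A$_b$}\\
&u_0\in L^\infty(\Omega)\text{, and }u^c\colon Q^c\to\R\text{ is bounded and Borel.}\tag{A$_{\rm data}$}\\
&\mu\ge0\text{ is a Borel measure on $\R^d$ with }\mu(\{0\})=0\text{ and }\textstyle\int(|z|^2\wedge1)\dd\mu<\infty.\tag{A$_\mu$}\label{Amu}
\end{align}
For uniqueness we add:
\begin{equation}
u^c\colon Q^c\to\R\text{ is continuous at every point of }\Gamma.\tag{A$'_{u^c}$}\label{Ac}
\end{equation}

\begin{remark}
As in \cite[Remark 2.1]{EJM}, a locally Lipschitz $f$ is first modified outside the range of the data. Our solutions stay in this range. With this convention, the hypotheses of \cite{AEJM,EJM} imply all of the above.
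\end{remark}

\subsubsection*{Entropy solutions}
Let $F^\pm(u,k)\coloneqq\sgn^\pm(u-k)(f(u)-f(k))$. For $r>0$, $k\in\R$, and $0\le\varphi\in C_c^\infty([0,T)\times\R^d)$, set
\begin{align*}
E_r^\pm(u;k,\varphi)\coloneqq{}&\int_Q\Big((u-k)^\pm\partial_t\varphi+F^\pm(u,k)\cdot\nabla\varphi+\sgn^\pm(u-k)\L^{\ge r}[b(u)]\varphi\Big)\\
&+\int_M(b(u)-b(k))^\pm\L_*^{<r}[\varphi]+\int_\Omega(u_0-k)^\pm\varphi(0,\cdot)+L_f\int_\Gamma(u^c-k)^\pm\varphi\dd\sigma\dd t.
\end{align*}
We call $(k,\varphi)$ \emph{$\pm$admissible} if $(b(u^c)-b(k))^\pm\varphi=0$ $\mm$-a.e.\ in $Q^c$.

\begin{definition}[Entropy solution]\label{def}
An \emph{entropy solution} of \eqref{E} is a function $u\in L^\infty(M)$ with $u=u^c$ a.e.\ in $Q^c$, such that $E_r^\pm(u;k,\varphi)\ge0$ for all $r>0$ and all $\pm$admissible pairs $(k,\varphi)$.
\end{definition}

For symmetric $\L$ and continuous $u^c$, this is exactly the definition of \cite{AEJM} and \cite[Definition 2.2]{EJM}. The substitution $(u,f,b)\mapsto(-u,-f(-\cdot),-b(-\cdot))$ exchanges the two signs; we refer to it as \emph{reflection}. We will often use that, for real $p,q,p',q'$,
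\begin{equation}\label{cvx}
\sgn^+(p-q)\big[(b(p')-b(q'))-(b(p)-b(q))\big]\le(b(p')-b(q'))^+-(b(p)-b(q))^+.
\end{equation}

\subsubsection*{Existence and uniqueness}

\begin{theorem}[Existence]\label{thm:ex}
Assume \eqref{AO}--\eqref{Amu}. Then \eqref{E} has an entropy solution. It takes its values in the smallest closed interval containing the values of $u_0$ and $u^c$.
\end{theorem}

\begin{theorem}[Comparison and uniqueness]\label{thm:uni}
Assume \eqref{AO}--\eqref{Amu}. Let $u,v$ be entropy solutions with data $(u_0,u^c)$ and $(v_0,v^c)$, where $u^c\le v^c$ and both satisfy \eqref{Ac}. Then
$$\int_\Omega(u-v)^+(t,x)\dd x\le\int_\Omega(u_0-v_0)^+\dd x\qquad\text{for a.e. }t\in(0,T).$$
In particular, the entropy solution is unique under \eqref{Ac}.
\end{theorem}

\subsubsection*{Stability and dependence on exterior data}
The next result removes the precompactness hypothesis from \cite[Proposition 3.7]{EJM}. For semilinear exterior problems, stability under convergence of symbols is studied by probabilistic methods in \cite{KRS}.

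\begin{proposition}[Stability w.r.t.\ $\L$]\label{prop:stab}
Assume \eqref{AO}--\eqref{Amu} and \eqref{Ac}, and let $\L_n\to\L$ be operators of the form \eqref{levy}. Then the corresponding entropy solutions, with fixed data, satisfy $u_n\to u$ in $L^p(Q)$ for all $p\in[1,\infty)$.
\end{proposition}

\begin{theorem}[Dependence on exterior data]\label{thm:data}
Assume \eqref{AO}--\eqref{Amu}.
\begin{enumerate}[\rm(a)]
\item Suppose $\int_{|z|<1}|z|\dd\mu<\infty$, and let $\gamma_0\coloneqq\lim_{r\to0}\gamma_r$. Then $x\mapsto\mu(x-\Omega)$ is integrable on $\Omega^c$. If $u,v$ are entropy solutions whose exterior data satisfy \eqref{Ac}, then for a.e.\ $t$,
\begin{align*}
\int_\Omega(u-v)^+(t)\le{}&\int_\Omega(u_0-v_0)^++\int_0^t\!\!\int_{\Omega^c}(b(u^c)-b(v^c))^+\mu(x-\Omega)\dd x\dd s\\
&+\int_0^t\!\!\int_{\po}\Big(L_f(u^c-v^c)^++|\gamma_0|(b(u^c)-b(v^c))^+\Big)\dd\sigma\dd s.
\end{align*}
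\item Suppose $\int_{|z|<1}|z|\dd\mu=\infty$. There is a unit vector $e$ such that the following holds for $f(u)=-ue$, $b(u)=(u-1)^+$, and $u_0=0$.
\begin{enumerate}[\rm(i)]
\item There are smooth $g_n\colon[0,T]\to[0,2]$ with $|\{g_n\ne0\}|\to0$, such that the solutions $u_n$ with $u^c=g_n(t)$ satisfy $\liminf_n\|u_n\|_{L^1(Q)}>0$.
\item There is a Borel function $g\colon(0,T)\to[0,2]$ such that \eqref{E} with $u^c=g(t)$ has two different entropy solutions.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
In (b), the solution with $u^c=0$ is $0$. Hence (b)(i) rules out any bound of $\|u-v\|_{L^1(Q)}$ by a modulus of continuity of $\|u^c-v^c\|_{L^p(0,T;L^\infty(\Omega^c))}$ with $p<\infty$. For symmetric $\L$ and $C^2$ domains, this example meets all the assumptions of \cite{AEJM}.
\end{remark}

\section{Nonlinear weak-$\star$ convergence, rearrangements, and entropy-process solutions}\label{sec:weak}

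Let $|u_n|\le R$ in $M$. By the fundamental theorem on Young measures \cite{Bal}, a subsequence generates a Borel family $(\nu_X)_{X\in M}$ of probability measures on $[-R,R]$. Set
$$u(X,a)\coloneqq\min\{s\in[-R,R]:\nu_X([-R,s])\ge a\},\qquad a\in[0,1].$$
Then $u$ is Borel and \emph{nondecreasing in $a$}. Along the subsequence,
\begin{equation}\label{young}
\int_M\psi(X,u_n(X))\varphi(X)\dd X\to\int_0^1\!\!\int_M\psi(X,u(X,a))\varphi(X)\dd X\dd a
\end{equation}
for all $\varphi\in L^1(M)$ and all bounded $\psi$ on $M\times[-R,R]$ that are measurable in $X$ and continuous in the second variable. This is the nonlinear weak-$\star$ convergence of \cite{EGH}, and we call $u$ the \emph{monotone limit} of the subsequence.

We recall three standard facts. If $u$ does not depend on $a$, then $u_n\to u$ in $L^p(Q)$ for $p<\infty$. If $z_n\to z$, then $u_n(t,x+z_n)$ has the monotone limit $u(t,x+z,a)$. Finally, \eqref{young} extends to $\psi(X,s)\sgn^+(s-k)$ whenever $\{u=k\}$ is a null set, which is the case for all but countably many $k$.

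\begin{lemma}[Rearrangement]\label{lem:re}
Let $u$ be the monotone limit of $(u_n)$, let $\{u=k\}$ be null, $z_n\to z$, and $0\le\varphi\in L^1(M)$. Then
$$\limsup_{n\to\infty}\int_M\sgn^+(u_n-k)\,b(u_n(t,x+z_n))\varphi\le\int_0^1\!\!\int_M\sgn^+(u-k)\,b(u(t,x+z,a))\varphi.$$
\end{lemma}

\begin{proof}
Write $S_n,B_n$ for the two factors on the left and $S,B$ for those on the right. Put $a_0(X)=\nu_X((-\infty,k])$ and $c(X)=B(X,a_0(X))$. Since $S_n\in\{0,1\}$,
$$S_nB_n\le(B_n-c)^++cS_n.$$
Each term on the right involves $u_n$ at one point only. So the $\limsup$ is at most $\int_0^1\int_M((B-c)^++cS)\varphi$. For $a>a_0$ we have $S=1$ and $B\ge c$. For $0<a\le a_0$ we have $S=0$ and $B\le c$. In both cases $(B-c)^++cS=SB$.
\end{proof}

\begin{definition}[Entropy-process solution]
An \emph{entropy-process solution} of \eqref{E} is a function $u\in L^\infty(M\times(0,1))$ with $u=u^c$ a.e.\ in $Q^c\times(0,1)$, such that $\int_0^1E_r^\pm(u(\cdot,a);k,\varphi)\dd a\ge0$ for all $r>0$ and all $\pm$admissible $(k,\varphi)$.
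\end{definition}

The notion comes from \cite{DiP,EGH,MV}. Unlike \cite[Definition 3.3]{EJM}, we do not ask that $b(u)$ be independent of $a$.

We call $(k,\varphi)$ \emph{strictly $\pm$admissible} if $(b(u^c)-b(k))^\pm=0$ holds $\mm$-a.e.\ in the intersection of $Q^c$ with a neighborhood of $\supp\varphi$.

\begin{proposition}[Passage to the limit]\label{prop:lim}
Let $\L_n\to\L$ and let $u_n^c\to u^c$ boundedly $\mm$-a.e. Let $(u_n)$ be bounded in $L^\infty(M)$, with $u_n=u_n^c$ in $Q^c$. Denote by $E^\pm_{n,r}$ the functionals built from $\L_n$ and $u_n^c$, and suppose that
$$\liminf_{n\to\infty}E_{n,r}^\pm(u_n;k,\varphi)\ge0$$
for all $r>0$ and all pairs that are strictly $\pm$admissible for $u^c$. Then every monotone limit $u$ of a subsequence is an entropy-process solution of \eqref{E}.
\end{proposition}

\begin{proof}
Clearly $u=u^c$ in $Q^c\times(0,1)$. By reflection it suffices to treat the sign $+$.

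\smallskip\noindent\textbf{1)} Let $(k,\varphi)$ be strictly admissible, and assume first that $\{u=k\}$ is null and $\mu(\{|z|=r\})=0$. By \eqref{conv}, $\L^{<r}_{n*}[\varphi]\to\L_*^{<r}[\varphi]$ pointwise and boundedly, with supports in a fixed compact set. So by \eqref{young} every term of $E^+_{n,r}$ converges to its $a$-averaged counterpart, except possibly the term
$$\int_{|z|\ge r}H_n(z)\dd\mu_n(z),\qquad H_n(z)\coloneqq\int_Q\sgn^+(u_n-k)\big(b(u_n(t,x+z))-b(u_n(t,x))\big)\varphi.$$
Let $H$ be the corresponding $a$-averaged expression for $u$. It is bounded and continuous. By Lemma \ref{lem:re}, $\limsup_nH_n(z_n)\le H(z)$ whenever $z_n\to z$. Hence $(H_n-H)^+\to0$ locally uniformly. The measures $\mu_n|_{\{|z|\ge r\}}$ converge weakly and are therefore tight, so
$$\limsup_n\int_{|z|\ge r}H_n\dd\mu_n\le\int_{|z|\ge r}H\dd\mu.$$
This proves $\int_0^1E_r^+(u;k,\varphi)\dd a\ge0$. For general $k$ and $r$, take $k_j\downarrow k$ and $r_j\uparrow r$ of the above kind. The pairs $(k_j,\varphi)$ are strictly admissible and $\sgn^+(u-k_j)\to\sgn^+(u-k)$ pointwise. Dominated convergence concludes.

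\smallskip\noindent\textbf{2)} Let $(k,\varphi)$ be admissible. Take a smooth convex $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta'=1$ on $[2,\infty)$, and put $\varphi_\e=\e\Theta(\varphi/\e)$. Since $\supp\varphi_\e\subset\{\varphi>0\}$, the pair $(k,\varphi_\e)$ is strictly admissible. As $\e\to0$, $\varphi_\e\to\varphi$ uniformly, and the first derivatives converge pointwise and boundedly in $M$. Moreover $D_x^2\varphi_\e$ stays bounded, because $|\nabla\varphi|^2\le C\varphi$ for nonnegative test functions. Thus $\L_*^{<r}[\varphi_\e]\to\L_*^{<r}[\varphi]$ in $L^1(M)$, and the inequality passes to the limit.
\end{proof}

\section{Comparison of entropy-process solutions}\label{sec:comp}

For $s,s'\in\R$ and bounded measurable $p,q$ on $M\times(0,1)$, put
\begin{gather*}
\be(s,s')\coloneqq\big((s-s')^+,\,F^+(s,s'),\,(b(s)-b(s'))^+\big),\\
[p,q](X)\coloneqq\int_0^1\!\!\int_0^1\be\big(p(X,a),q(X,a')\big)\dd a\dd a'.
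\end{gather*}
To a bounded triple $\bw=(w,G,W)$ on $M$ we associate the distribution
$$\K\bw(\varphi)\coloneqq\int_M\big(w\,\partial_t\varphi+G\cdot\nabla\varphi+W\L_*[\varphi]\big),\qquad\varphi\in C_c^\infty(M).$$
Let $O\subset M$ be open. We call $p$ a \emph{subsolution} (sign $+$) or a \emph{supersolution} (sign $-$) in $O$ if
$$\int_0^1\!\!\int_M\Big((p-c)^\pm\partial_t\varphi+F^\pm(p,c)\cdot\nabla\varphi+\sgn^\pm(p-c)\L^{\ge r}[b(p)]\varphi+(b(p)-b(c))^\pm\L_*^{<r}[\varphi]\Big)\ge0$$
for all $c\in\R$, $r>0$, and $0\le\varphi\in C_c^\infty(O)$. Constants are both in $M$, and entropy-process solutions are both in $Q$.

\subsubsection*{Kato inequalities}
The first lemma is the doubling of variables of \cite{Kru,Ali,CJ}.

\begin{lemma}\label{lem:kato}
If $p$ is a subsolution and $q$ a supersolution in $O$, then $\K[p,q]\ge0$ in $O$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(O)$ and $\phi(X,Y)=\varphi(X)\varrho_\e(X-Y)$, where $\varrho_\e$ is a mollifier and $\e$ is small. Use $c=q(Y,a')$ in the inequality for $p$ and $c=p(X,a)$ in the one for $q$. Integrate in the remaining variables and add, noting that $F^-(s',s)=F^+(s,s')$.

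Let $\mathsf W(X,Y)$ be the average in $a,a'$ of $(b(p(X,a))-b(q(Y,a')))^+$. By \eqref{cvx} and the change of variables $(x,y)\mapsto(x-z,y-z)$, the two terms with $\L^{\ge r}$ contribute at most $\iint\mathsf W\varrho_\e(X-Y)\L_*^{\ge r}[\varphi](X)$. Since $(\nabla_x+\nabla_y)\phi=\varrho_\e\nabla\varphi$, the drift terms cancel in
$$\L^{<r}_{*,x}[\phi]+\L^{<r}_{*,y}[\phi]-\varrho_\e\L_*^{<r}[\varphi].$$
The $L^1$-norm of this expression is therefore at most $C_\e\int_{|z|<r}|z|^2\dd\mu$. Letting $r\to0$ we get
$$\iint\varrho_\e(X-Y)\int_0^1\!\!\int_0^1\be\big(p(X,a),q(Y,a')\big)\cdot\big(\partial_t\varphi,\nabla\varphi,\L_*[\varphi]\big)(X)\ge0.$$
Now let $\e\to0$, using the continuity of $\be$ and of translations in $L^1_{\rm loc}$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $u$ be an entropy-process solution, $k\in\R$, and $O\subset M$ open.
\begin{enumerate}[\rm(a)]
\item If $u^c\le k$ in $O\cap Q^c$, then $u\vee k$ is a subsolution in $O$ and $\K[u,k]\ge0$ in $O$. If $u^c\ge k$ in $O\cap Q^c$, then $u\wedge k$ is a supersolution in $O$ and $\K[k,u]\ge0$ in $O$.
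\item $\K[u,k]=\K[k,u]$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By reflection we only treat $u^c\le k$. Let $p=u\vee k$, $c\in\R$, and $0\le\varphi\in C_c^\infty(O)$. The pair $(c\vee k,\varphi)$ is $+$admissible and its boundary term vanishes. The triple $\be(u,c\vee k)$ vanishes in $O\cap Q^c$. It differs from $\be(p,c)$ by a constant, which contributes nothing to the integrals. Finally,
$$\chi_Q\sgn^+(u-c\vee k)\L^{\ge r}[b(u)]\le\sgn^+(p-c)\L^{\ge r}[b(p)]\qquad\text{in }O.$$
Indeed, where $u>c\vee k$ we have $b(p)=b(u)$, while $b(p)\ge b(u)$ everywhere. At other points the left side is zero. The right side is then zero, unless $c<k=p$; in that case $b(p)$ is at its minimum and the right side is nonnegative. So $p$ is a subsolution. Lemma \ref{lem:kato} gives $\K[u,k]=\K[p,k]\ge0$.

(b) The difference $\K[u,k]-\K[k,u]$ does not depend on $k$. By Lemma \ref{lem:kato} it is nonnegative in $Q$ for $k<-\|u\|_\infty$ and nonpositive in $Q$ for $k>\|u\|_\infty$.
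\end{proof}

\begin{lemma}[Kato inequality at the boundary]\label{lem:bk}
Let $u,v$ be entropy-process solutions and $X_0\in\Gamma$. Suppose that, near $X_0$ in $Q^c$, $u^c\le k$ and $v^c-k$ does not change sign. Let $\bw=(w,G,W)=[u\vee k,v\vee k]$. Then there are an open set $O\ni X_0$ and a finite measure $\nu\ge0$ on $O\cap Q$ such that, for $0\le\varphi\in C_c^\infty(O)$,
\begin{equation}\label{bk}
\K\bw(\varphi)\ge-\int_{O\cap Q}\varphi\dd\nu+\int_MW(t,x)\int(\varphi\chi_{\Omega^c})(t,x-z)\dd\mu(z)\dd x\dd t.
\end{equation}
The same holds for $\bw=[u\wedge k,v\wedge k]$ if, near $X_0$, $v^c\ge k$ and $u^c-k$ does not change sign.
\end{lemma}

\begin{proof}
The second statement follows from the first by reflecting and exchanging $u$ and $v$.

Let the hypotheses hold in the open set $O'\ni X_0$. By \eqref{AO} there are an open set $O$ with $X_0\in O\Subset O'$ and a vector $e$ such that, for small $s>0$, the open set
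$$N_s\coloneqq\{(t,x)\in O:x-se\notin\overline\Omega\}$$
contains $O\cap Q^c$. By Lemma \ref{lem:cut}(a), one of $\K[k,v]$ and $\K[v,k]$ is a nonnegative Radon measure in $O'$. By part (b), the restriction $\nu$ of $\K[k,v]$ to $O\cap Q$ is then a finite nonnegative measure.

For small $s$, the function $p_s(t,x,a)=u(t,x-se,a)\vee k$ is a subsolution in $O$, and it equals $k$ in $N_s$. Since $p_s\ge k$,
$$\bw_s=(w_s,G_s,W_s)\coloneqq[p_s,v\vee k]=[p_s,v]-[k,v],$$
and $\bw_s=0$ in $N_s$. Write $\varphi=\varphi'+\varphi''$ with $0\le\varphi'\in C_c^\infty(O\cap Q)$ and $0\le\varphi''\in C_c^\infty(N_s)$. Lemma \ref{lem:kato} in $O\cap Q$ gives
$$\K\bw_s(\varphi')\ge-\int\varphi'\dd\nu\ge-\int\varphi\dd\nu.$$
Outside $N_s$ the function $\varphi''$ and its derivatives vanish, and $\varphi''=\varphi$ in $Q^c$. Hence
$$\K\bw_s(\varphi'')=\int_MW_s\int\varphi''(t,x-z)\dd\mu(z)\ge\int_MW_s\int(\varphi\chi_{\Omega^c})(t,x-z)\dd\mu(z).$$
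Add the two inequalities. Along a sequence $s\to0$, $\bw_s\to\bw$ boundedly a.e., and Fatou's lemma gives \eqref{bk}.
\end{proof}

\subsubsection*{Boundary layers and the comparison argument}
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}[Boundary layers]\label{lem:bl}
There is a constant $C_0$ with the following property. For all $\theta\in\N$ and $\delta\in(0,\frac12)$ there are $\zeta=\zeta_{\theta,\delta}\in C_c^\infty(\Omega)$, $\hat\zeta=\hat\zeta_{\theta,\delta}\in C_c^\infty(\R^d)$, and $0\le\pi=\pi_{\theta,\delta}\in L^1(\Omega)$ such that:
\begin{enumerate}[\rm(a)]
\item $0\le\zeta\le\hat\zeta\le1$, $\ \|\nabla\zeta\|_{L^1}+\|\nabla\hat\zeta\|_{L^1}\le C_0$, and $\|\hat\zeta-\zeta\|_{L^1}\le C_0\delta$.
\item $\pi_{\theta,\delta}$ is nondecreasing in $\theta$, $\ \|\pi\|_{L^1}\le\theta|\Omega|$, and $\pi(x)=0$ if $\dist(x,\Omega^c)>2\delta$.
\item $\|(\L_*[\zeta]-\pi)^+\|_{L^1(\Omega)}\le C_0\delta$ and $\|\L_*[\hat\zeta-\zeta]+\pi\|_{L^1(\Omega)}\le C_0\theta\delta$.
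\item For each compact $K\subset\Omega$ there are $C_K,\delta_K>0$ such that $\|1-\zeta\|_{L^\infty(K)}+\|\nabla\zeta\|_{L^1(K)}\le C_K/\theta$ whenever $\delta<\delta_K$.
\end{enumerate}
\end{lemma}

We also need a product rule. For $\lambda\in C_c^\infty(M)$ and $\psi\in C_b^\infty(\R^d)$,
\begin{equation}\label{prod}
\K\bw(\lambda\psi)=\int_M\lambda\big(G\cdot\nabla\psi+W\L_*[\psi]\big)+\int_M\psi\big(w\partial_t\lambda+G\cdot\nabla\lambda+W\L_*[\lambda]\big)+\int_MW\CC[\lambda,\psi],
\end{equation}
where $\CC[\lambda,\psi]\coloneqq\int(\lambda(t,x-z)-\lambda(t,x))(\psi(x-z)-\psi(x))\dd\mu(z)$. For $\psi\in BV(\R^d)$,
$$\|\CC[\lambda,\psi]\|_{L^1(M)}\le C_\lambda\int(|z|\wedge1)\min\big\{|z|\,|D\psi|(\R^d),\,2\|\psi\|_{L^1}\big\}\dd\mu(z).$$
By dominated convergence,
\begin{equation}\label{comm}
\CC[\lambda,\psi_n]\to0\text{ in }L^1(M)\quad\text{if }\psi_n\to0\text{ in }L^1(\R^d)\text{ and $(\psi_n)$ is bounded in }BV.
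\end{equation}

\begin{proposition}\label{prop:comp}
Let $u,v$ be entropy-process solutions whose exterior data satisfy \eqref{Ac}, and let $[u,v]=(w,G,W)$. Suppose $u^c\le v^c$ in $J\times\Omega^c$, where $J\subset(0,T)$ is an open interval. Then $t\mapsto\int_\Omega w(t,x)\dd x$ is essentially nonincreasing on $J$. If $\inf J=0$, it is bounded by $\int_\Omega(u_0-v_0)^+$ a.e.\ on $J$.
\end{proposition}

\begin{proof}
Fix $0\le\beta\in C_c^\infty(J)$. For the first claim we must show that $\int_Qw\beta'\ge0$.

\smallskip\noindent\textbf{1)} \textit{Localization.} Let $\eta\in(0,1]$. For each $X_0\in\supp\beta\times\po$ we choose $k^-\le k^+$, both different from $u^c(X_0)$ and $v^c(X_0)$, such that
$$k^+>u^c(X_0),\qquad k^-<v^c(X_0),\qquad k^+-k^-\le\eta,\qquad b(k^+)-b(k^-)\le\eta.$$
If $u^c(X_0)<v^c(X_0)$, take $k^+=k^-$ strictly between these values. Otherwise take $k^\pm=u^c(X_0)\pm\e$ with $\e$ small. By \eqref{Ac}, Lemmas \ref{lem:cut} and \ref{lem:bk} apply near $X_0$.

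By compactness we obtain finitely many open sets $O_i\subset J\times\R^d$, levels $k_i^\pm$, and functions $0\le\lambda_i\in C_c^\infty(O_i)$, $i\ge1$, with these properties:
\begin{itemize}
\item $\lambda_0\coloneqq\beta-\sum_{i\ge1}\lambda_i$ is nonnegative and vanishes for $x$ near $\po$;
\item $\K[u,k_i^+]\ge0$ and $\K[k_i^-,v]\ge0$ in $O_i$, and both triples vanish in $O_i\cap Q^c$;
\item \eqref{bk} holds in $O_i$ for $\bw_i^+\coloneqq[u\vee k_i^+,v\vee k_i^+]$ and for $\bw_i^-\coloneqq[u\wedge k_i^-,v\wedge k_i^-]$.
\end{itemize}
The triples $[u,v]$ and $\bw_i^\pm=(w_i^\pm,G_i^\pm,W_i^\pm)$ vanish in $J\times\Omega^c$. Each component of $\be(s,s')$ is the increment of a function over the interval $(s',s)$, read as zero if $s\le s'$. Cutting this interval at $k_i^\pm$ gives
\begin{equation}\label{split}
[u,v]=\bw_i^++\bw_i^-+(w_i^0,G_i^0,W_i^0),\qquad|G_i^0|\le L_f\eta,\qquad0\le W_i^0\le W\wedge\eta.
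\end{equation}
Also $W\le U_i^++U_i^-+\eta$, where $U_i^+$ and $U_i^-$ are the third components of $[u,k_i^+]$ and $[k_i^-,v]$.

\smallskip\noindent\textbf{2)} \textit{A bound independent of $\theta$.} We claim that for some constant $C_1$,
\begin{equation}\label{trace}
\limsup_{\delta\to0}\int_Q\beta W\pi_{\theta,\delta}\le C_1\qquad\text{for all }\theta\in\N.
\end{equation}
Fix $\theta$, use Step 1 with $\eta=1/\theta$, and put $\psi=\hat\zeta-\zeta\ge0$. Apply \eqref{prod} to the inequalities $\K[u,k_i^+](\lambda_i\psi)\ge0$ and $\K[k_i^-,v](\lambda_i\psi)\ge0$. As $\delta\to0$, the last two integrals in \eqref{prod} tend to zero, by Lemma \ref{lem:bl}(a) and \eqref{comm}. The first integral is carried by $Q$. There Lemma \ref{lem:bl}(c) lets us replace $\L_*[\psi]$ by $-\pi$. Hence
$$\int_Q\lambda_iU_i^\pm\pi\le C\int_Q\lambda_i|\nabla\psi|+o(1),$$
where $C$ depends only on $L_f$ and on the bounds for the solutions and the data. For small $\delta$ we have $\lambda_0\pi=0$. Summing over $i$ gives \eqref{trace} with $C_1=(2CC_0+|\Omega|)\|\beta\|_{L^1}$.

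\smallskip\noindent\textbf{3)} \textit{Choice of the boundary layer.} Take $\delta_j\to0$ such that $A(\theta)\coloneqq\lim_j\int_Q\beta W\pi_{\theta,\delta_j}$ exists for every $\theta\in\N$. By Lemma \ref{lem:bl}(b) and \eqref{trace}, $A(\theta)$ increases to a finite limit $A(\infty)$. Choose $j(n)\to\infty$ so that $\pi_n\coloneqq\pi_{n,\delta_{j(n)}}$ satisfies $\int_Q\beta W\pi_n\le A(\infty)+\frac1n$, and put $\zeta_n\coloneqq\zeta_{n,\delta_{j(n)}}$.

For $n\ge\theta$, $\pi_n$ is the sum of the nonnegative functions $\pi_{\theta,\delta_{j(n)}}$ and $\pi_n-\pi_{\theta,\delta_{j(n)}}$. Bound $W\wedge\eta$ by $\eta$ against the first and by $W$ against the second. This gives
$$\limsup_n\int_Q\beta(W\wedge\eta)\pi_n\le\eta\theta|\Omega|\|\beta\|_{L^1}+A(\infty)-A(\theta).$$
Letting $\eta\to0$ and then $\theta\to\infty$, we find
\begin{equation}\label{strip}
\lim_{\eta\to0}\limsup_{n\to\infty}\int_Q\beta(W\wedge\eta)\pi_n=0.
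\end{equation}
By Lemma \ref{lem:bl}, $\zeta_n\to\chi_\Omega$ pointwise, $(\zeta_n)$ is bounded in $BV$, $\nabla\zeta_n\to0$ in $L^1_{\rm loc}(\Omega)$, and $(\L_*[\zeta_n]-\pi_n)^+\to0$ in $L^1(\Omega)$.

\smallskip\noindent\textbf{4)} \textit{Monotonicity.} Lemma \ref{lem:kato} in $Q$, with the test function $\beta\zeta_n$, gives
\begin{equation}\label{main}
-\int_Qw\beta'\le\limsup_n\int_Q\beta\big(G\cdot\nabla\zeta_n+W\L_*[\zeta_n]\big).
\end{equation}
Fix any $\eta\in(0,1]$, write $\beta=\lambda_0+\sum_i\lambda_i$ as in Step 1, and use \eqref{split} in the $i$th term. The term with $\lambda_0$ has a nonpositive $\limsup$, since $\lambda_0\pi_n=0$ for large $n$. The strips contribute
$$\sum_i\int_Q\lambda_i\big(G_i^0\cdot\nabla\zeta_n+W_i^0\L_*[\zeta_n]\big)\le L_fC_0\eta\|\beta\|_{L^1}+\int_Q\beta(W\wedge\eta)\pi_n+o(1).$$
For $\bw_i^\pm$ we use \eqref{prod} with $\psi=1-\zeta_n$, and \eqref{comm} with $\psi_n=\chi_\Omega-\zeta_n$:
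$$\int_Q\lambda_i\big(G_i^\pm\cdot\nabla\zeta_n+W_i^\pm\L_*[\zeta_n]\big)=-\K\bw_i^\pm\big(\lambda_i(1-\zeta_n)\big)+\int_QW_i^\pm\CC[\lambda_i,\chi_{\Omega^c}]+o(1).$$
For $x\in\Omega$ we have $\CC[\lambda_i,\chi_{\Omega^c}]\le\int(\lambda_i\chi_{\Omega^c})(t,x-z)\dd\mu(z)$. So the commutator is absorbed by the last term of \eqref{bk}, and the right side is at most $\int\lambda_i(1-\zeta_n)\dd\nu+o(1)$. This tends to zero because $\nu$ is a finite measure carried by $Q$.

Insert these bounds into \eqref{main} and let $\eta\to0$. By \eqref{strip}, $\int_Qw\beta'\ge0$.

\smallskip\noindent\textbf{5)} \textit{The initial time.} Let $0\le\phi\in C_c^\infty(\Omega)$. Add the two entropy inequalities with $r=1$ and test functions approximating $\chi_{[0,t]}\phi$. For a.e.\ $t$ this gives
$$\int_0^1\!\!\int_\Omega|u(t)-k|\phi\le\int_\Omega|u_0-k|\phi+C_{k,\phi}\,t.$$
Given $\e>0$, choose finitely many such pairs $(k_l,\phi_l)$ with $\sum_l\phi_l\le1$ and $\int_\Omega(1-\sum_l\phi_l)+\sum_l\int_\Omega|u_0-k_l|\phi_l\le\e$. Summing over $l$ shows that $\int_0^1\int_\Omega|u(t)-u_0|$ has essential limit zero as $t\to0$. The same holds for $v$, and the second claim follows from the first.
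\end{proof}

Theorem \ref{thm:uni} is the special case where $J=(0,T)$ and $u,v$ do not depend on $a$. Taking $v=u$ instead gives $u(X,a)\le u(X,a')$ for a.e.\ $(X,a,a')$, which proves the following.

\begin{corollary}\label{cor}
Under \eqref{Ac}, every entropy-process solution is independent of $a$ and is the unique entropy solution.
\end{corollary}

\section{Existence of entropy solutions}\label{sec:ex}

Let $I=[m_1,m_2]$ be the smallest closed interval containing the values of the data. Fix a Borel representative $f'$ with $|f'|\le L_f$. Choose nondecreasing Lipschitz functions $b_h$ with $\mu_h(\R^d)\sup_I|b_h-b|\le h$, and put
$$\T_h[u](x)\coloneqq\frac1h\int_\R\big(\chi_{\xi<u(x-hf'(\xi))}-\chi_{\xi<u(x)}\big)\dd\xi.$$
Our approximate problem is
\begin{equation}\label{scheme}
\partial_tu_h=\T_h[u_h]+\L_h[b_h(u_h)]\ \text{ in }Q,\qquad u_h=u^c\ \text{ in }Q^c,\qquad u_h(0,\cdot)=u_0.
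\end{equation}

\begin{lemma}\label{lem:scheme}
Problem \eqref{scheme} has an $I$-valued solution that is Lipschitz in $t$ for a.e.\ $x\in\Omega$. It satisfies $|\partial_tu_h-\T_h[u_h]-\L_h[b(u_h)]|\le2h$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Let $\Lambda=h^{-1}+\mu_h(\R^d)\operatorname{Lip}(b_h)$ and $\Phi[u]=\Lambda u+\T_h[u]+\L_h[b_h(u)]$. For $I$-valued $u$,
$$h\T_h[u](x)=m_1+\int_I\chi_{\xi<u(x-hf'(\xi))}\dd\xi-u(x).$$
So $\Phi$ preserves order on such functions, and $\Phi[c]=\Lambda c$ for constants $c$. By Fubini's theorem, $\Phi$ is Lipschitz for the $L^1$-distance. Extend functions by $u^c$ to $Q^c$. The map
$$u\mapsto e^{-\Lambda t}u_0+\int_0^te^{-\Lambda(t-s)}\Phi[u(s)]\dd s$$
then preserves the closed set of $I$-valued functions in $C([0,T];L^1(\Omega))$. It is a contraction for an exponentially weighted norm, and its fixed point solves \eqref{scheme}. The last claim follows from the choice of $b_h$.
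\end{proof}

We will use that, for $y_0\in\R^d$ and Borel $\psi\ge0$ vanishing in $\Omega$,
\begin{equation}\label{BV}
\int_{\Omega^c}\psi(x)\chi_\Omega(x+y_0)\dd x\le|y_0|\int_0^1\!\!\int_{\po}\psi(y-sy_0)\dd\sigma(y)\dd s.
\end{equation}
Indeed, the right side bounds $\int\psi\,|\chi_\Omega(\cdot+y_0)-\chi_\Omega|$ for all $0\le\psi\in C_c(\R^d)$, by mollification and $|D\chi_\Omega|=\sigma$. This inequality between Radon measures extends to Borel $\psi$.

\begin{lemma}\label{lem:tr}
Let $u_h,v_h$ be uniformly bounded on $M$ and equal in $Q^c$ to data $u^c,v^c$ that satisfy \eqref{Ac}. Let $0\le\varphi\in C_c^\infty([0,T]\times\R^d)$ and $t_1\in(0,T]$. Then, as $h\to0$,
\begin{multline*}
\int_0^{t_1}\!\!\int_\Omega\sgn^+(u_h-v_h)\big(\T_h[u_h]-\T_h[v_h]\big)\varphi\\
\le\int_0^{t_1}\!\!\int_\Omega F^+(u_h,v_h)\cdot\nabla\varphi+L_f\int_0^{t_1}\!\!\int_{\po}(u^c-v^c)^+\varphi+o(1).
\end{multline*}
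\end{lemma}

\begin{proof}
We omit $t$ and put $\Xi(x,\xi)=\chi_{v_h(x)\le\xi<u_h(x)}$. Pointwise,
$$\sgn^+(u_h-v_h)\big(\T_h[u_h]-\T_h[v_h]\big)\le\frac1h\int\big(\Xi(x-hf'(\xi),\xi)-\Xi(x,\xi)\big)\dd\xi.$$
Multiply by $\varphi$, integrate over $\Omega$, and change variables. The result is at most
$$\int_\Omega\!\int\Xi\,\frac{\varphi(x+hf'(\xi))-\varphi(x)}h\dd\xi\dd x+\frac1h\int\!\!\int_{\Omega^c}\Xi\,(\varphi\chi_\Omega)(x+hf'(\xi))\dd x\dd\xi.$$
The first term equals $\int_\Omega F^+(u_h,v_h)\cdot\nabla\varphi+O(h)$. To the second we apply \eqref{BV} with $y_0=hf'(\xi)$. By \eqref{Ac} and the reverse Fatou lemma, the $\limsup$ of its time integral is at most $L_f\int_0^{t_1}\int_{\po}\int\chi_{v^c\le\xi\le u^c}\,\varphi\dd\xi\dd\sigma\dd t$. This is the stated boundary term.
\end{proof}

\begin{theorem}[Data continuous at the boundary]\label{thm:cont}
Under \eqref{Ac}, the solutions $u_h$ of \eqref{scheme} converge in $L^1(Q)$, as $h\to0$, to the unique entropy solution of \eqref{E}.
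\end{theorem}

\begin{proof}
Let $(k,\varphi)$ be $+$admissible and $U=(b(u_h)-b(k))^+$. In $Q^c$ we have $U\varphi=0$, and hence $\varphi\L_h^{<r}[U]\ge0$. Together with \eqref{cvx} this gives
$$\int_Q\sgn^+(u_h-k)\L_h^{<r}[b(u_h)]\varphi\le\int_M\L_h^{<r}[U]\varphi=\int_MU\L_{h*}^{<r}[\varphi].$$
Multiply \eqref{scheme} by $\sgn^+(u_h-k)\varphi$ and integrate over $Q$. Use this inequality, Lemma \ref{lem:scheme}, and Lemma \ref{lem:tr} for the pair $(u_h,k)$. We get $\liminf_{h\to0}E^+_{h,r}(u_h;k,\varphi)\ge0$, where $E^+_{h,r}$ is built from $\L_h$. The sign $-$ is treated in the same way with the pair $(k,u_h)$.

By Proposition \ref{prop:lim} and Corollary \ref{cor}, every sequence $h\to0$ has a subsequence along which $u_h$ converges in $L^1(Q)$ to the unique entropy solution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
The $u_n$ are $I$-valued by Theorem \ref{thm:cont}. Apply Proposition \ref{prop:lim} and Corollary \ref{cor} to an arbitrary subsequence.
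\end{proof}

For fixed $u_0$, let $\Sol[g]$ denote the entropy solution with a bounded continuous exterior datum $g$. By Theorem \ref{thm:uni}, $\Sol$ preserves order.

\begin{lemma}\label{lem:mono}
Let $g_j$ be continuous on $Q^c$, with $g_j\to u^c$ boundedly $\mm$-a.e. Suppose that each strictly $\pm$admissible pair for $u^c$ is $\pm$admissible for $g_j$ when $j$ is large. Then \eqref{E} has an entropy solution $u$ with $u\ge\limsup_j\Sol[g_j]$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
The functions $u_{n,m}=\Sol[g_n\vee\dots\vee g_m]$ increase with $m$ and decrease with $n$. So $u=\lim_n\lim_mu_{n,m}$ exists a.e.\ in $Q$, and $u\ge\limsup_j\Sol[g_j]$. Choose $m(n)\ge n$ such that $u_{n,m(n)}\to u$ in $L^1(Q)$. The data $g_n\vee\dots\vee g_{m(n)}$ converge to $u^c$ $\mm$-a.e. A pair that is admissible for each of $g_n,\dots,g_{m(n)}$ is admissible for their maximum. So Proposition \ref{prop:lim} applies, with $\L_n=\L$.
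\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
For $X\in Q^c$ put
$$g_j(X)=\frac{\int(1-j|X-Y|)^+u^c(Y)\dd\mm(Y)}{\int(1-j|X-Y|)^+\dd\mm(Y)}.$$
The denominator is positive, and $g_j$ is continuous and $I$-valued. It is a weighted mean of $\mm$-averages of $u^c$ over balls of radius at most $1/j$. So $g_j\to u^c$ $\mm$-a.e.\ by the Besicovitch differentiation theorem.

The sets $\{s:(b(s)-b(k))^\pm=0\}$ are closed intervals, and hence stable under averaging. Thus a strictly admissible pair for $u^c$ is admissible for $g_j$ when $j$ is large. Lemma \ref{lem:mono} provides a solution, which is $I$-valued by construction.
\end{proof}

\section{Dependence on the exterior data}\label{sec:data}

\begin{proof}[Proof of Theorem \ref{thm:data}{\rm(a)}]
By \eqref{BV}, $\int_{\Omega^c}\mu(x-\Omega)\dd x\le C\int(|z|\wedge1)\dd\mu<\infty$. Let $u_h,v_h$ solve \eqref{scheme} with the two sets of data, and let $W_h=(b(u_h)-b(v_h))^+$. Subtract the equations, multiply by $\sgn^+(u_h-v_h)$, and integrate over $(0,t)\times\Omega$. Use Lemma \ref{lem:scheme}, inequality \eqref{cvx}, and Lemma \ref{lem:tr} with $\varphi=1$ near $\overline\Omega$:
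$$\int_\Omega(u_h-v_h)^+(t)\le\int_\Omega(u_0-v_0)^++L_f\int_0^t\!\!\int_{\po}(u^c-v^c)^++\int_0^t\!\!\int_\Omega\L_h[W_h]+o(1).$$
Next,
$$\int_\Omega\L_h[W_h]\dd x\le\int_{\Omega^c}(b(u^c)-b(v^c))^+\Big(\mu(x-\Omega)+\ell_h^{-1}\chi_\Omega(x-\ell_h\gamma_h)\Big)\dd x.$$
By \eqref{BV} and \eqref{Ac}, the time integral of the last part has $\limsup$ at most $|\gamma_0|\int_0^t\int_{\po}(b(u^c)-b(v^c))^+$. Theorem \ref{thm:cont} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}{\rm(b)}]
All solutions in this proof take values in $[0,2]$.

\smallskip\noindent\textbf{1)} \textit{The direction $e$.} By compactness of the sphere, there is a unit vector $e$ such that $\int_{D_\e}|z|\dd\mu=\infty$ for every $\e>0$, where
$$D_\e=\big\{z:0<|z|<\e,\ \big|z/|z|-e\big|<\e\big\}.$$
For $x\in\Omega$ let $s_0(x)=\inf\{s>0:x+se\notin\Omega\}$ and $\kappa_r(x)=\mu(\{|z|\ge r:x+z\notin\Omega\})$. We claim that
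\begin{equation}\label{div}
\lim_{r\to0}\int_0^{s_0(x)}\kappa_r(x+se)\dd s=\infty\qquad\text{for a.e. }x\in\Omega.
\end{equation}
Consider the boundary points where $\po$ is not differentiable or where the outer normal $\hat n$ is orthogonal to $e$. By Rademacher's theorem and the area formula, they project onto a null subset of $e^\perp$. So for a.e.\ $x$, the boundary is differentiable at $y=x+s_0(x)e$ and $\hat n(y)\cdot e>0$. For small $\e$ it follows that $y-se+z\notin\Omega$ whenever $z\in D_\e$ and $0<s<|z|/2$. By Tonelli's theorem, the limit in \eqref{div} is at least $\frac12\int_{D_\e}|z|\dd\mu=\infty$.

\smallskip\noindent\textbf{2)} \textit{Proof of} (i). The set $Q'=\{(t,x)\in Q:s_0(x)<t\}$ has positive measure, because $|\Omega\setminus(\Omega-se)|>0$ for every $s>0$. Let $u=\Sol[g]$ with $g=g(t)$ continuous and $[0,2]$-valued, and put $q=(1-u)^+\in[0,1]$. Where $u<1$ we have $b(u)=0$, and thus $\L^{\ge r}[b(u)]\ge b(g(t))\kappa_r(x)$. Moreover $(b(u)-b(1))^-\equiv0$. The entropy inequality with sign $-$ and $k=1$ therefore gives
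$$\partial_tq-e\cdot\nabla q\le-b(g(t))\kappa_r(x)\,q\qquad\text{in }\mathcal D'(Q).$$
Integrating along almost every characteristic, and using $q\le1$, we obtain
\begin{equation}\label{low}
q(t,x)\le\exp\Big(-\int_0^{s_0(x)}b(g(t-s))\kappa_r(x+se)\dd s\Big)\qquad\text{a.e. in }Q'.
\end{equation}
Let $P_n\colon\R\to[0,2]$ be smooth and $1$-periodic, with $c_n=\int_0^1b(P_n)>0$ and $|\{P_n\ne0\}\cap[0,1]|\le2^{-n}$. Take $g(t)=P_n(mt)$. As $m\to\infty$, the integral in \eqref{low} tends to $c_n\int_0^{s_0(x)}\kappa_r(x+se)\dd s$. Since $r$ is arbitrary, \eqref{div} shows that $\|q\|_{L^1(Q')}\to0$. So $g_n(t)=P_n(m_nt)$, with $m_n$ large, satisfies
\begin{equation}\label{gn}
|\{g_n\ne0\}|\le2^{1-n}T,\qquad\|(1-\Sol[g_n])^+\|_{L^1(Q')}\le2^{-n}.
\end{equation}
This proves (i).

\smallskip\noindent\textbf{3)} \textit{A single short pulse has little effect.} Let $g,\tilde g\colon(0,T)\to[0,2]$ be continuous and equal outside $(t_0-\e,t_0+\e)$, where $2\e<t_0<T-2\e$. Put $\Delta(t,x)=|\Sol[g]-\Sol[\tilde g]|$. By Proposition \ref{prop:comp}, $\int_\Omega\Delta\dd x$ vanishes before $t_0-\e$ and is nonincreasing after $t_0+\e$. For $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$, Lemma \ref{lem:kato} gives $\frac{\mathrm d}{\mathrm dt}\int_\Omega\Delta\phi\le C_\phi$ in the sense of distributions. Hence
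$$\int_\Omega\Delta(t,x)\dd x\le3\e C_\phi+2\int_\Omega(1-\phi)\qquad\text{for a.e. }t.$$
So $\|\Delta\|_{L^1(Q)}\to0$ as $\e\to0$, uniformly in $g$ and $\tilde g$.

\smallskip\noindent\textbf{4)} \textit{Proof of} (ii). Let $J_1,J_2,\dots$ list the subintervals of $(0,T)$ with rational endpoints. Put $\tilde g_0=0$. Obtain a continuous $[0,2]$-valued $\tilde g_j$ by changing $\tilde g_{j-1}$ on an interval $I_j\subset J_j$, so that $\tilde g_j=0$ on one quarter of $I_j$ and $\tilde g_j=2$ on another. By Step 3 we can take $I_j$ so short that $|I_j|\le|I_{j-1}|/8$ for $j\ge2$, and
$$\|\Sol[\tilde g_j]-\Sol[\tilde g_{j-1}]\|_{L^1(Q)}\le2^{-j-1}|Q'|.$$
Then $\tilde g_j\to g\coloneqq\limsup_j\tilde g_j$ a.e. Since $\sum_{i>j}|I_i|\le|I_j|/7$, the function $g$ takes each of the values $0$ and $2$ on a subset of positive measure of every interval.

Let $(k,\varphi)$ be $\pm$admissible for $g$. Then either $\varphi=0$ in $Q^c$, or $(b(s)-b(k))^\pm=0$ for all $s\in[0,2]$. In both cases the pair is $\pm$admissible for every $[0,2]$-valued datum.

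By Proposition \ref{prop:lim}, $\underline u=\lim_j\Sol[\tilde g_j]$ is therefore an entropy solution with datum $g$, and $\|\underline u\|_{L^1(Q)}\le|Q'|/2$. On the other hand, $\tilde g_j\vee g_j\to g$ a.e.\ by \eqref{gn} and the Borel--Cantelli lemma. Lemma \ref{lem:mono} and \eqref{gn} give an entropy solution $\overline u$ with datum $g$ such that $\overline u\ge\limsup_j\Sol[g_j]\ge1$ a.e.\ in $Q'$. Hence $\overline u\ne\underline u$.
\end{proof}

\appendix
\section{Construction of the boundary layers}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:bl}]
Constants $C$ depend only on $\Omega$.

\smallskip\noindent\textbf{1)} \textit{Thick sets.} By the uniform cone condition, there is $\rho\in(0,\frac18]$ such that $V_0=\R^d\setminus\overline\Omega$ is a union of open convex sets, each of diameter at most $1$ and containing a ball of radius $4\rho$. Call a set $V$ \emph{thick} if it is such a union with radius $2\rho$ in place of $4\rho$, and if $V^c\subset\Omega+B_2$. If $V$ is thick, then so is $V+A$ for \emph{every} set $A\ni0$. We claim that thick sets satisfy
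\begin{equation}\label{thick}
|(V+B_\e)\setminus V|\le C\e\quad\text{for }\e\le1,\qquad\text{and hence}\qquad|D\chi_V|(\R^d)\le C.
\end{equation}
Each of the convex sets contains a ball $y+B_\rho$ with $y\in\rho d^{-1/2}\mathbb Z^d$. Let $V_y\subset y+B_1$ be the union of those that contain $y+B_\rho$. By convexity,
$$V_y+B_\e\subset y+(1+\e/\rho)(V_y-y).$$
So $|(V_y+B_\e)\setminus V_y|\le((1+\e/\rho)^d-1)|B_1|$. Only a bounded number of the sets $V_y+B_\e$ meet $\Omega+B_2$. This proves the first bound in \eqref{thick}. It gives $\|\chi_V(\cdot+z)-\chi_V\|_{L^1}\le C|z|$ for small $z$, and thus the second.

Now put $V=V_0+B_\delta$. Let $\hat V$ be the union of the sets $p+(1-\delta)(D-p)$, taken over all open convex $D\subset V_0$ of diameter at most $1$ and all $p$ with $p+B_{4\rho}\subset D$. Both $V$ and $\hat V$ are thick, and
\begin{equation}\label{incl}
\hat V+B_{4\rho\delta}\subset V_0\subset V\subset\hat V+B_{2\delta}.
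\end{equation}

\smallskip\noindent\textbf{2)} \textit{Killed random walks.} Let $\omega$ be a mollifier supported in $B_{\rho\delta}$. By \eqref{Lherr} we can choose $h=h(\delta)\in(0,1]$ with $\|(\L_*-\L_{h*})[\omega]\|_{L^1}\le\delta$. Let $N=1+\mu_h(\R^d)$. Let $(Z_j)_{j\ge0}$ be the random walk started at $0$ whose steps have law $N^{-1}(\mu_h+\delta_0)$, and put $R_j=\{Z_0,\dots,Z_j\}$. The operator $P\phi(x)=\mathbb E\,\phi(x-Z_1)$ satisfies $\L_{h*}=N(P-\mathrm{Id})$. The survival probabilities $p_j(x)=\mathbb P(x\notin V+R_j)$ decrease with $j$, and
$$p_0=\chi_{V^c},\qquad p_{j+1}=\chi_{V^c}Pp_j.$$
Let $\tau$ be independent of the walk, with $\mathbb P(\tau=j)=(1-q)q^j$ for $j\ge0$, where $q=N/(N+\theta)$. Put
$$Y(x)\coloneqq\mathbb P(x\notin V+R_\tau)=\sum_{j\ge0}(1-q)q^jp_j(x).$$
Then $0\le Y\le\chi_{V^c}$, and $Y$ is nondecreasing in $\theta$ because $\tau$ is stochastically decreasing in $\theta$. From $Y=(1-q)\chi_{V^c}+q\chi_{V^c}PY$ we get
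$$\L_{h*}[Y]=\Pi-\theta(\chi_{V^c}-Y),\qquad\Pi\coloneqq N\chi_VPY\ge0.$$
Integrating gives $\int\Pi\le\theta|\Omega|$. Define $\hat Y$ and $\hat\Pi$ in the same way from $\hat V$, and set
$$\zeta=\omega*Y\in C_c^\infty(\Omega),\qquad\hat\zeta=\omega*\hat Y\in C_c^\infty(\R^d),\qquad\pi=(\omega*\Pi)|_\Omega.$$
Property (b) follows, since $N$, $P$, and $\omega$ do not depend on $\theta$.

\smallskip\noindent\textbf{3)} \textit{Proof of} (a) \textit{and} (c). The random sets $V+R_\tau$ and $\hat V+R_\tau$ are thick. Averaging \eqref{thick} gives the gradient bounds in (a). By \eqref{incl}, $\hat V+R_\tau\subset V+R_\tau\subset\hat V+R_\tau+B_{2\delta}$. Hence $Y\le\hat Y$ and, by \eqref{thick},
$$\|\hat Y-Y\|_{L^1}+|V\setminus\hat V|\le C\delta.$$
This proves (a). Next,
$$\L_*[\zeta]=\omega*\Pi-\theta\,\omega*(\chi_{V^c}-Y)+Y*(\L_*-\L_{h*})[\omega],$$
and the last term has $L^1$-norm at most $C\delta$. This gives the first bound in (c). The same identity holds with hats, and $\omega*\hat\Pi=0$ in $\Omega$ by \eqref{incl}. Subtracting the two identities gives the second bound.

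\smallskip\noindent\textbf{4)} \textit{Proof of} (d). Let $3\e=\dist(K,\Omega^c)$ and $\delta<\e/2$. If $R_\tau\subset B_\e$, then $\omega*\chi_{(V+R_\tau)^c}=1$ near $K$. In any case this function lies in $[0,1]$, and its gradient has $L^1$-norm at most $C$. So the quantity in (d) is at most $C\,\mathbb P(R_\tau\not\subset B_\e)$.

Take $\phi\in C_c^\infty(B_\e)$ with $0\le\phi\le1=\phi(0)$. Stop the martingale $\phi(-Z_j)-\sum_{i<j}(P\phi-\phi)(-Z_i)$ when the walk leaves $B_\e$. This gives
$$\mathbb P(R_j\not\subset B_\e)\le j\|P\phi-\phi\|_{L^\infty}=\frac jN\|\L_{h*}[\phi]\|_{L^\infty}.$$
Finally, $\mathbb E\tau=N/\theta$, and $\|\L_{h*}[\phi]\|_{L^\infty}$ is bounded uniformly in $h$ by \eqref{Lherr}. Hence $\mathbb P(R_\tau\not\subset B_\e)\le C_K/\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ali} N. Alibaud. Entropy formulation for fractal conservation laws. \emph{J. Evol. Equ.} 7 (2007), 145--175.

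\bibitem{AEJM} N. Alibaud, J. Endal, E. R. Jakobsen, and O. M\ae hlen. Nonlocal degenerate parabolic-hyperbolic equations on bounded domains. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 43 (2026), 59--125.

\bibitem{Amm} K. Ammar. On nonlinear diffusion problems with strong degeneracy. \emph{C. R. Math. Acad. Sci. Paris} 343 (2006), 569--572.

\bibitem{ACW} K. Ammar, P. Wittbold, and J. Carrillo. Scalar conservation laws with general boundary condition and continuous flux function. \emph{J. Differential Equations} 228 (2006), 111--139.

\bibitem{Bal} J. M. Ball. A version of the fundamental theorem for Young measures. In \emph{PDEs and continuum models of phase transitions}, Lecture Notes in Phys. 344, Springer, 1989, 207--215.

\bibitem{BLN} C. Bardos, A. Y. Le Roux, and J.-C. N\'ed\'elec. First order quasilinear equations with boundary conditions. \emph{Comm. Partial Differential Equations} 4 (1979), 1017--1034.

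\bibitem{Bre} Y. Brenier. Averaged multivalued solutions for scalar conservation laws. \emph{SIAM J. Numer. Anal.} 21 (1984), 1013--1037.

\bibitem{Car} J. Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.

\bibitem{CJ} S. Cifani and E. R. Jakobsen. Entropy solution theory for fractional degenerate convection-diffusion equations. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 28 (2011), 413--441.

\bibitem{DiP} R. J. DiPerna. Measure-valued solutions to conservation laws. \emph{Arch. Rational Mech. Anal.} 88 (1985), 223--270.

\bibitem{EJM} J. Endal, E. R. Jakobsen, and O. M\ae hlen. Nonlocal degenerate parabolic hyperbolic equations on bounded domains. Part II: Existence. arXiv:2509.18797, 2025.

\bibitem{EGH} R. Eymard, T. Gallou\"et, and R. Herbin. Finite volume methods. In \emph{Handbook of Numerical Analysis} VII, North-Holland, 2000, 713--1020.

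\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya. \emph{Inequalities}. 2nd ed., Cambridge University Press, 1952.

\bibitem{KRS} T. Klimsiak, A. Rozkosz, and L. S\l omi\'nski. Stability of solutions to semilinear exterior Dirichlet problems under convergence of L\'evy symbols. arXiv:2610.07963, 2026.

\bibitem{Kru} S. N. Kru\v{z}kov. First order quasilinear equations with several independent variables. \emph{Mat. Sb.} 81 (1970), 228--255.

\bibitem{MPT} C. Mascia, A. Porretta, and A. Terracina. Nonhomogeneous Dirichlet problems for degenerate parabolic-hyperbolic equations. \emph{Arch. Ration. Mech. Anal.} 163 (2002), 87--124.

\bibitem{MV} A. Michel and J. Vovelle. Entropy formulation for parabolic degenerate equations with general Dirichlet boundary conditions and application to the convergence of FV methods. \emph{SIAM J. Numer. Anal.} 41 (2003), 2262--2293.

\bibitem{Ott} F. Otto. Initial-boundary value problem for a scalar conservation law. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 322 (1996), 729--734.

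\bibitem{Sat} K. Sato. \emph{L\'evy processes and infinitely divisible distributions}. Cambridge University Press, 1999.

\bibitem{Vov} J. Vovelle. Convergence of finite volume monotone schemes for scalar conservation laws on bounded domains. \emph{Numer. Math.} 90 (2002), 563--596.

\end{thebibliography}

\end{document}
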